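# Binding and melting of the chiral soliton at finite temperature and density: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Within mean field approximation, we determine analytically when the hedgehog soliton of the two-flavor linear sigma model is bound in a hot and dense quark medium. A scaling inequality compares its mass $M_N$ at any temperature and density with the vacuum mass. In the chiral limit it shows that the ratio of $M_N$ to the constituent quark mass $M$ never exceeds its vacuum value. For $g=4.5$, $m_\sigma=472$ MeV and the physical pion mass, we prove that the chiral transition is of first order and that $M_N<2.99M$ in the whole broken phase, for all chemical potentials. For sufficiently light pions, a soliton bound in vacuum melts exactly on the chiral phase boundary. This coincidence is not general: near a critical end point the soliton is bound in both phases, for every Yukawa coupling. With massive pions, melting always occurs at a finite radius.

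## I. Introduction

Strongly interacting matter changes in two ways when it is heated or compressed: chiral symmetry is restored, and nucleons dissolve into quarks. Collisions at RHIC and the LHC probe these changes at high temperature, and the FAIR and NICA programs aim at high baryon density. Whether the two changes occur together is a basic question about the QCD phase diagram.

Since first-principles methods are limited at large density, the question is often put to effective models. The linear sigma model [1] is well suited to it. One Lagrangian yields both a chiral transition of uniform quark matter [2] and a nucleon, which appears as a soliton of three valence quarks [3].

Christov, Ruiz Arriola and Goeke [4] used medium-modified meson parameters and found that the soliton disappears before chiral restoration. Mao, Wei and Jin [5] placed it in the thermal potential of the model itself. At $\mu=0$ and $200$ MeV they found numerically that it is bound up to a first-order transition and melts there. Their energy omits the potential term, which was restored by Zhang, Dong and Shu [6]. Zhang and Shu [7] found solutions in the restored phase, but with energies above $3M$. With a Polyakov loop and the Dirac sea, Jin and Mao [8] reported that the delocalization temperature $T_d$ never exceeds the chiral temperature $T_\chi$. Meson fluctuations [9] and nonextensive statistics [10] have been included recently, and Ref. [10] leaves the onset of dissociation undetermined. All these results are numerical and concern particular parameters.

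Here we treat the full energy of Ref. [6] analytically, over the whole $(T,\mu)$ plane. We obtain a comparison inequality valid for all couplings, and a proof of binding in the entire broken phase for the parameters of Ref. [5]. We also prove that $T_d=T_\chi$ for light pions, whereas $T_d>T_\chi$ near a critical end point. The comparison is in the spirit of Brown–Rho scaling [11]. That a soft sigma mode strengthens the attraction between hadrons was pointed out by Shuryak [12]. Variational existence proofs for scalar bag models in vacuum were given by Le Treust [13].

The paper is arranged as follows. Section II presents the model and bounds on the valence level. Section III treats the thermal potential and defines the soliton mass. Bounds on the mass and radius are derived in Sec. IV and applied to the phase transitions in Sec. V. Section VI summarizes the results and their limits.

## II. The Model

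With $\phi=(\sigma,\vec\pi)$, $e=(1,\vec0)$ and $f=f_\pi$, the Lagrangian is

$$
\mathcal L=\bar\psi\left[i\gamma^\mu\partial_\mu-g(\sigma+i\gamma_5\vec\tau\cdot\vec\pi)\right]\psi+\tfrac12(\partial\phi)^2-U, \tag{1}
$$

$$
U=\frac\lambda4\left(|\phi|^2-f^2\right)^2+\frac{m_\pi^2}{2}|\phi-fe|^2 . \tag{2}
$$

We write $H=fm_\pi^2$ and $h_0=m_\pi^2/f^2$, and we have $m_\sigma^2=m_\pi^2+2\lambda f^2$. There are $N=3$ valence quarks. The parameters of Ref. [5] are

$$
f=93\ \text{MeV},\quad m_\pi=138\ \text{MeV},\quad m_\sigma=472\ \text{MeV},\quad g=4.5, \tag{3}
$$

so that $\lambda=11.778$ and $h_0=2.2019$. The parameters are arbitrary unless (3) is invoked.

Consider hedgehog profiles $\phi=(\sigma(r),-\hat{\mathbf r}\pi(r))$ that tend to $ve$ at infinity, where $v>0$. Put $M=gv$, $\delta=\phi-ve$ and $w=g|\delta|$, and require $\delta\in L^6$, $\nabla\delta\in L^2$. The Dirac Hamiltonian $D$ then has essential spectrum $|E|\ge M$. On spinors $\psi=(u_+,\,i\vec\sigma\cdot\hat{\mathbf r}\,u_-)\chi$, with $(\vec\sigma+\vec\tau)\chi=0$, it acts as

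$$
(D\psi)_+=u_-'+\frac{2u_-}{r}+g\sigma u_+-g\pi u_-,\qquad
(D\psi)_-=-u_+'-g\sigma u_--g\pi u_+ . \tag{4}
$$

The valence energy $\epsilon$ is the lowest eigenvalue of (4) in $[0,M)$. If there is none, we set $\epsilon=M$. We write $b=M-\epsilon$ and $\kappa^2=M^2-\epsilon^2$, so that $\kappa^2\ge Mb$.

We first bound the field needed to produce a level. We use the sharp Sobolev inequalities [14]

$$
\|\nabla F\|_2^2\ge S\|F\|_6^2,\qquad \langle F,|p|F\rangle\ge(2\pi^2)^{1/3}\|F\|_3^2,\qquad S=3(\pi/2)^{4/3}, \tag{5}
$$

and a Birman–Schwinger argument of the kind used in Ref. [15]. Let $D\psi=\epsilon\psi$ with $b>0$, and let $D_0$ be the free operator of mass $M$. Then $(D-D_0)^2=w^2$. Put $B=|D_0-\epsilon|$ and $\tilde\psi=\operatorname{sgn}(D_0-\epsilon)\psi$. We have

$$
\langle\psi,B\psi\rangle=-\langle\tilde\psi,(D-D_0)\psi\rangle\le\|w^{1/2}\tilde\psi\|\,\|w^{1/2}\psi\|\le\|w^{1/2}B^{-1/2}\|^2\langle\psi,B\psi\rangle .
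$$

Since $B\ge E_p-\epsilon$, where $E_p=\sqrt{p^2+M^2}$, this gives

$$
\|w^{1/2}(E_p-\epsilon)^{-1}w^{1/2}\|\ge1 . \tag{6}
$$

The Cauchy–Schwarz inequality gives $E_p-\epsilon\ge\kappa|p|/M$. Hence (5) and Hölder's inequality imply

$$
\|w\|_3\ge(2\pi^2)^{1/3}\kappa/M . \tag{7}
$$

We also have $(E_p-\epsilon)^{-1}\le|p|^{-1}+2M/(p^2+\kappa^2)$. Bounding the contribution of the last term by its Hilbert–Schmidt norm, we obtain

$$
1\le(2\pi^2)^{-1/3}\|w\|_3+2M\|w\|_2/\sqrt{8\pi\kappa}. \tag{8}
$$

Next we construct two profiles with known levels, in units $M=1$. The first is a scalar well with $0<a<1$:

$$
g\sigma=1-ae^{-r/L},\quad \vec\pi=0,\quad L^2=5/a\qquad\Longrightarrow\qquad \epsilon\le1-\frac{4a}{27}. \tag{9}
$$

To prove this we eliminate $u_-$, as in Ref. [16], and consider on radial functions the form

$$
q_E(u)=\int\left[\frac{|\nabla u|^2}{E+g\sigma}+(g\sigma-E)u^2\right]d^3x .
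$$

The bottom of its spectrum is continuous in $E$ and positive at $E=0$. Its essential spectrum starts at $1-E>0$. If $q_{E_1}$ takes a negative value for some $E_1<1$, then $q_E$ therefore has a zero eigenvalue for some $E\in(0,E_1)$. This eigenfunction solves $D\psi=E\psi$ with $u_-=-u'/(E+g\sigma)$.

Take $u=e^{-r/L}$ and $E_1=1-4a/27$. The mean of $e^{-r/L}$ with weight $u^2$ is $8/27$, and $E_1+g\sigma\ge50/27-e^{-r/L}$. By convexity, the mean of $(E_1+g\sigma)^{-1}$ is at most $19/50+8/23<20/27$. Thus $q_{E_1}(u)/\|u\|^2<20/(27L^2)-4a/27=0$, which proves (9).

The second profile contains a pion field. With $x=r/3$, $t=1/(1+x^2)$ and $z=1-t$, let

$$
g\sigma=1-\tfrac85t^3,\qquad g\pi(r)=\tfrac65xt^2,\qquad u_+=t^4(3+7z),\qquad u_-=xt^4(4+z). \tag{10}
$$

Substitution in (4) gives

$$
\begin{aligned}
15(D\psi)_+&=t^4\,(33-54z+292z^2-414z^3+168z^4),\\
15(D\psi)_-&=xt^4\,(32+3z+64z^2-150z^3-24z^4).
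\end{aligned}\tag{11}
$$

All the integrals are Euler Beta functions:

$$
\int_0^\infty x^2t^8z^j\,dx=\tfrac12\mathrm B\!\left(j+\tfrac32,\tfrac{13}2\right),\qquad
\int_0^\infty x^4t^8z^j\,dx=\tfrac12\mathrm B\!\left(j+\tfrac52,\tfrac{11}2\right).
$$

In units of $\int t^8d^3r$, listing the upper and lower contributions separately, we find

$$
15\langle\psi,D\psi\rangle=138.66+37.32,\qquad 225\|D\psi\|^2=1014.85+284.46 .
$$

So $\|D\psi\|^2/\langle\psi,D\psi\rangle=0.4922$, and $D(D-0.493)$ has a negative expectation value. The operator (4) therefore has spectrum in $(0,0.493)$, and

$$
\epsilon<0.493\,M. \tag{12}
$$

For $\hat\phi=\phi/v$ we have $1-|\hat\phi|^2=t^3(1.76+1.44t-2.56t^3)\ge0$, and

$$
\tfrac12\!\int|\nabla\hat\phi|^2=2.025\,\pi^2,\qquad
\int|\hat\phi-e|^2=8.64\,\pi^2,\qquad
\int(1-|\hat\phi|^2)^2=4.111425\,\pi^2 . \tag{13}
$$

## III. Mean field Approximation

For $T\ge0$ and $\mu\ge0$, the thermodynamic potential is [2,5]

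$$
\Omega(\phi)=U+\Omega_q(g^2|\phi|^2)\equiv V(|\phi|^2)-H\sigma, \tag{14}
$$

$$
\Omega_q(m^2)=-12T\sum_\pm\int\frac{d^3p}{(2\pi)^3}\ln\left[1+e^{-(\sqrt{p^2+m^2}\pm\mu)/T}\right].
$$

Let $n(E)$ be the sum of the quark and antiquark Fermi functions, and let $c=3/(2\pi^2)$. Differentiating, and integrating by parts for the second derivative, we obtain

$$
\begin{aligned}
\Omega_q'(m^2)&=cm^2I(m), & I(m)&=2\int_0^\infty n(m\cosh\xi)\sinh^2\!\xi\,d\xi,\\
\Omega_q''(m^2)&=-cJ(m), & J(m)&=\int_0^\infty n(m\cosh\xi)\,d\xi .
\end{aligned}\tag{15}
$$

The function $J$ is nonnegative and nonincreasing, and $V''(y)=\lambda/2-cg^4J(g\sqrt y)$. Also $\Omega_q'(0)=c\omega^2$, where $\omega^2=\mu^2+\pi^2T^2/3$.

An *equilibrium* is a global minimum $ve$ of $\Omega$. At coexistence either minimum may be chosen. For $v>0$ the gap equation $2vV'(v^2)=H$ implies $v\le f$. With $\zeta=f/v$ it reads

$$
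2cg^4I(M)=\lambda(\zeta^2-1)+h_0\zeta^2(\zeta-1). \tag{16}
$$

In terms of $h=H/v^3=h_0\zeta^3$, the curvature masses in the medium are

$$
M_\pi^2=hv^2,\qquad M_\sigma^2=\left[h+2\lambda-4cg^4J(M)\right]v^2\ge0 . \tag{17}
$$

Let $W=\Omega(\phi)-\Omega(ve)\ge0$ and $s=|\hat\phi|^2$. Taylor's formula for $V$, together with the gap equation, gives the exact representation

$$
\frac{W}{v^4}=\int_1^s(s-s')\left[\frac\lambda2-cg^4J(M\sqrt{s'})\right]ds'+\frac h2|\hat\phi-e|^2 . \tag{18}
$$

Since $J$ is nonincreasing, it follows that

$$
W\le\frac{M_\sigma^2-M_\pi^2}{8v^2}\left(|\phi|^2-v^2\right)^2+\frac{M_\pi^2}{2}|\delta|^2\qquad\text{for }|\phi|\le v . \tag{19}
$$

We also need a lower bound on $J$ that is uniform in $\mu$. Take the reference distribution $n_0(E)=2/(1+e^{3E/M})$, and denote its integrals by $I_0=I_0(M)$ and $J_0(m)$. We claim that

$$
k\equiv I(M)/I_0\le1\quad\Longrightarrow\quad J(m)\ge kJ_0(m)\quad\text{for all }0<m\le M . \tag{20}
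$$

For $T>0$ we can write

$$
n=\frac{2}{1+e^{\Lambda}},\qquad \Lambda(E)=\ln\frac{C+e^{E/T}}{C+e^{-E/T}},\qquad C=\cosh\frac\mu T\ge1 .
$$

Here $\Lambda(0)=0$, and $\Lambda''$ has the sign of $(C^2-1)\sinh(E/T)$. Thus $\Lambda$ is convex, and the set of $E>0$ where $n\le n_0$ is a half-line or is empty. On this set $\Lambda'\ge\Lambda/E\ge3/M$, so that

$$
-(\ln n)'=\Lambda'(1-n/2)\ge-(\ln n_0)' .
$$

Hence $n-kn_0$ changes sign at most once, from positive to negative. The same is evident at $T=0$.

By the choice of $k$, the integral of $n-kn_0$ against $(E^2-M^2)_+^{1/2}$ vanishes. The sign change may therefore be placed at some $E_*>M$. The kernel of $J(m)$ is $(E^2-m^2)^{-1/2}$ for $E>m$ and zero otherwise. Subtract from it the multiple of $(E^2-M^2)_+^{1/2}$ that makes the difference vanish at $E_*$. This difference has the same sign as $n-kn_0$, which proves (20).

The reference integrals are alternating series of tabulated Bessel functions [17]:

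$$
\begin{aligned}
I_0&=4\sum_{j\ge1}(-1)^{j+1}\frac{K_1(3j)}{3j}=0.05267,\\
J_0(M)&=2\sum_{j\ge1}(-1)^{j+1}K_0(3j)=0.06709>1.27\,I_0,\\
\int_0^1sJ_0(M\sqrt s)\,ds&=\frac{7\pi^4}{3645}-\frac89\sum_{j\ge1}(-1)^{j+1}\frac{K_2(3j)}{j^2}-I_0=0.08009 .
\end{aligned}\tag{21}
$$

The last line follows by integrating $s\,\Omega_q''$ by parts.

We now embed the soliton in the medium. As in Refs. [6,10], the valence orbital is normalized to one and the homogeneous background is subtracted:

$$
E[\phi]=N\epsilon+\mathcal E,\qquad \mathcal E=\int\left[\tfrac12|\nabla\phi|^2+W\right]d^3x,\qquad M_N=\inf_\phi E[\phi]. \tag{22}
$$

The uniform field gives $E=NM$. We call the soliton *bound* if $M_N<NM$. If $v=0$ there is no spectral gap and no bound soliton.

## IV. Nucleon static properties at finite temperature and density

We begin with the radius. Let a profile have $E\le NM$ and $b>0$, so that $\mathcal E\le Nb$. Integrating $\partial_r\delta$ from $r$ to infinity gives $4\pi r|\delta(r)|^2\le2\mathcal E$. Thus $w\le b/2$ for $r\ge R=2Ng^2/(\pi b)$.

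Let $\varphi=\min\{(r-R)_+,R'\}$, and let $\psi$ be the normalized valence orbital. Then

$$
\tfrac b2\|\varphi\psi\|\le\|(D-\epsilon)\varphi\psi\|=\||\nabla\varphi|\psi\|\le1 .
$$

Letting $R'\to\infty$, we find

$$
\langle r^2\rangle^{1/2}\le\frac2b\left(1+\frac{Ng^2}{\pi}\right). \tag{23}
$$

This estimate gives compactness. Take a sequence of profiles with $E\le NM$ and $b\ge b_0>0$, in equilibria that converge to one with $v>0$. Along a subsequence, $\nabla\delta$ converges weakly in $L^2$ and $\delta$ converges in $L^4_{\rm loc}$. The orbitals are bounded in the Sobolev space $H^1$, because $\|w\psi\|_2\le\|w\|_6\|\psi\|_3$. By (23) a subsequence of them converges in $L^2$, and the Dirac equation passes to the limit. Since $W\ge0$, Fatou's lemma shows that the energy of the limit is at most the lower limit of the energies.

A minimizing sequence in the bound case has $Nb\ge NM-E$, so the infimum in (22) is attained. If the minimizer has $\epsilon>0$, its level is a simple isolated eigenvalue, and varying $\phi$ gives the usual soliton equations [6]. If $\epsilon=0$, it is a constrained minimum whose level sits at the edge of the allowed range. The results below cover both cases.

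We next compare different media. Under the scaling $\phi(\mathbf x)=v\hat\phi(v\mathbf x)$, the ratio $\epsilon/v$ and the gradient energy divided by $v$ depend only on $\hat\phi$ and $g$. The medium enters $E/v$ only through (18). Take two equilibria with the same $g$ and $\lambda$, but possibly different $m_\pi$. If $J_2(M_2\sqrt s)\ge J_1(M_1\sqrt s)$ for all $s$, then every profile satisfies

$$
\frac{E_2}{v_2}\le\frac{E_1}{v_1}+\frac{h_2-h_1}{2}\int|\hat\phi-e|^2d^3\hat x . \tag{24}
$$

The hypothesis always holds when state 1 is the vacuum, where $J=0$. Let $\phi_0$ be a bound vacuum soliton of mass $M_N^0$, and put $\Sigma=\frac12m_\pi^2\int|\phi_0-fe|^2$. Then *at every temperature and chemical potential with $v>0$,*

$$
M_N(T,\mu)\le\frac vf\left[M_N^0+\Sigma\left(\frac{f^3}{v^3}-1\right)\right]. \tag{25}
$$

The soliton thus remains bound as long as $(f^3/v^3-1)\Sigma$ is below its vacuum binding energy. Only explicit symmetry breaking can weaken the relative binding. *In the chiral limit, $M_N/M\le M_N^0/(gf)$ throughout the broken phase.*

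In the chiral limit there is also monotonicity. At $T>0$, increase $\mu$, or multiply both $T$ and $\mu$ by a factor larger than one. Then

$$
n=1-\frac{\sinh(E/T)}{C+\cosh(E/T)}
$$

increases strictly for every $E>0$. So $V_2-V_1$ is strictly increasing, which forces $v_2\le v_1$, and (24) applies. *Along such paths $M_N/M$ never increases while $v>0$.*

The trial profiles give explicit conditions for binding. Both satisfy $|\phi|\le v$. For the profile (10), Eqs. (12), (13) and (19) yield

$$
\frac{M_N}{M}\le0.493\,N+\frac1{g^2}\left[20+\frac{5.08M_\sigma^2+37.6M_\pi^2}{M^2}\right]. \tag{26}
$$

For the well (9), write $\sigma=v(1-y)$ with $0\le y\le1$. Then (19) implies $W\le\frac12v^2y^2(M_\sigma^2+yM_\pi^2)$. Integration gives

$$
\mathcal E\le\frac{\pi\sqrt{5a}}{2g^2}\,M\left[\frac{5M_\sigma^2}{M^2}+aA\right],\qquad A=1+\frac{3M_\pi^2}{2M^2}.
$$

The valence quarks gain at least $4NaM/27$. With $G=Ng^2/24$, the gain exceeds the cost if $5M_\sigma^2/M^2+aA<G\sqrt a$. Letting $\sqrt a$ approach $\min(1,G/2A)$, we conclude that *the soliton is bound whenever*

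$$
\frac{M_\sigma^2}{M^2}<\frac G{10}\min\left(1,\frac G{2A}\right). \tag{27}
$$

For a converse we assume only local stability of the medium, so that a second, degenerate minimum is allowed:

$$
W\ge\tfrac12\bar m^2|\delta|^2\quad\text{for }|\delta|\le d,\qquad \ell^2\equiv\frac1{\bar m^2}+\frac{N^2M^2}{10\,d^4}. \tag{28}
$$

Let $E\le NM$ and $b>0$. Split $\mathcal E=\mathcal E_g+\mathcal E_p$ into its gradient and potential parts. Treating the regions $|\delta|\le d$ and $|\delta|>d$ separately, and using (5), we get

$$
\|\delta\|_2^2\le\frac{2\mathcal E_p}{\bar m^2}+\frac{8\mathcal E_g^3}{S^3d^4}.
$$

Now $\mathcal E\le Nb\le NM$ and $S^3>160$. Hence $\|\delta\|_2^2\le2\mathcal E\ell^2$ and $\|\delta\|_2\|\nabla\delta\|_2\le\mathcal E\ell$. Since $\|\delta\|_3^2\le\|\delta\|_2\|\delta\|_6$, it follows that

$$
\|w\|_2^2\le2Ng^2b\,\ell^2,\qquad \|w\|_3^2\le Ng^2b\,\ell/\sqrt S . \tag{29}
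$$

Combining this with (7) and $\kappa^2\ge Mb$, we find that *binding requires*

$$
Ng^2M\ell\ge(2\pi^2)^{2/3}\sqrt S=\sqrt3\,\pi^2 . \tag{30}
$$

## V. Hadron-quark phase transitions

We first show that solitons cannot survive in a sufficiently hot or dense medium. For $\omega>0$ we have $\int_0^\infty n\,dE\le\mu+2T\ln2\le2\omega$. We also have $n(E)\ge1/8$ for $E<\omega$, because $\omega-\mu\le\pi T/\sqrt3$. Therefore

$$
J(m)\le\frac{2\omega}{m},\qquad J(m)\ge\frac18\operatorname{arcosh}\frac\omega m\quad(m\le\omega).
$$

Define $\theta=1/\cosh(8\lambda/cg^4)$ and $\rho=\theta\omega/g$. The second bound gives $V''\le-\lambda/2$ on $(0,\rho^2]$.

Suppose that an equilibrium has $0<v\le\rho/2$. Evaluating (18) at $\phi=\rho e$ gives

$$
0\le W\le-\frac\lambda4(\rho^2-v^2)^2+V'(v^2)(\rho-v)^2 .
$$

Hence $V'(0)\ge V'(v^2)\ge\lambda\rho^2/4$, and the gap equation yields $v\le2H/(\lambda\rho^2)$.

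At $|\phi|^2=y$ the Hessian of $\Omega$ has eigenvalues $2V'$ and $2V'+4yV''$. By the upper bound on $J$, both are at least $2V'(0)-16cg^3\omega|\phi|$. They are therefore at least $\bar m^2=\lambda\rho^2/4$ on the ball $|\phi|\le2d$, where $d=\lambda\theta\rho/(128cg^4)$.

When $H/\rho^3$ is small we have $v\le d$, so (28) holds. Moreover, $M\ell$ tends to zero with $H/\rho^3$, which violates (30). Thus there is a constant $\eta>0$, depending only on $g$, $\lambda$ and $N$, such that

$$
v\le\frac\rho2\quad\Longrightarrow\quad v\le\frac{2H}{\lambda\rho^2},\ \text{ and no soliton is bound if }H<\eta\rho^3 . \tag{31}
$$

The case $v=0$ is trivial. Since $v\le f$, it follows that *for all parameters, $v\to0$ as $\omega\to\infty$, and the region of bound solitons is bounded in the $(T,\mu)$ plane.*

Now take the parameters (3), for which $cg^4=62.322$. Let $\zeta_*$ solve (16) with $I(M)=I_0$. The right side of (16) is increasing for $\zeta\ge1$. It equals $6.540$ at $\zeta=1.222$ and $6.573$ at $\zeta=1.223$, whereas $2cg^4I_0=6.565$. Hence $1.222<\zeta_*<1.223$, and $v_*=f/\zeta_*\simeq0.818f$.

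No equilibrium has $v=v_*$. If one did, (20) would hold with $k=1$, and (18) and (21) would give

$$
\frac{W(0)}{v^4}\le\frac\lambda4+\frac{h_0\zeta_*^3}{2}-0.0800\,cg^4<4.96-4.98<0,
$$

contradicting $W\ge0$. The sets of $(T,\mu)$ admitting an equilibrium with $v>v_*$, or with $v<v_*$, are therefore closed. Every path from the vacuum to large $\omega$ meets both sets, so it contains a point where the two phases coexist.

In the broken phase $v>v_*$ we have $I(M)<I_0$. Equations (20) and (21) then give $J(M)\ge1.27\,I(M)$. Consider the combination that appears in (26),

$$
X=\frac{5.08M_\sigma^2+37.6M_\pi^2}{v^2}=10.16\lambda+42.68\,h_0\zeta^3-20.32\,cg^4J(M).
$$

Let $X_0$ be its vacuum value. Using (16), we obtain for $1\le\zeta<\zeta_*$

$$
\begin{aligned}
X-X_0&\le(\zeta-1)\left\{42.68\,h_0(\zeta^2+\zeta+1)-12.9\left[\lambda(\zeta+1)+h_0\zeta^2\right]\right\}\\
&\le(\zeta-1)\left[66\zeta^2-57(\zeta+1)\right]\le0 .
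\end{aligned}
$$

The right side of (26) is thus largest in vacuum, where it is below $1.479+30.56/20.25<2.99$. *For the parameters (3), the chiral transition is of first order along every such path, and*

$$
M_N(T,\mu)<2.99\,M(T,\mu)\quad\text{at every equilibrium with }v>v_* . \tag{32}
$$

This establishes the binding reported in Ref. [5], with the potential energy included and for all $\mu$. It holds up to and including the coexistence line.

For light pions both sides of the transition can be controlled. Fix $f$, $g$ and $\lambda$, and suppose that the vacuum soliton is bound for some pion mass $m_1>0$. By (26) this is true whenever

$$
1.521\,g^4>20g^2+10.16\,\lambda,
$$

which includes the couplings (3). Define

$$
v_0=f\left(1+\frac{8cg^4}{\lambda\theta^2}\right)^{-1/2},\qquad
m_*^2=\frac{v_0^3}{f}\min\left(\lambda,\ 8\eta,\ \frac{m_1^2}{f^2}\right), \tag{33}
$$

and let $0\le m_\pi<m_*$.

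If $v\ge v_0$, then $h<m_1^2/f^2$. Applying (24), with state 1 the vacuum at pion mass $m_1$, shows that the soliton is bound.

For the case $v<v_0$, note that every equilibrium satisfies $\lambda(f^2-v^2)\le2cg^2\omega^2$. This follows from the gap equation and $\Omega_q'\le c\omega^2$, or from $V'(0)\ge0$ when $v=0$. So $v<v_0$ implies $\rho>2v_0$. Equation (31) then gives $v<v_0/2$ and excludes binding.

We conclude that *for $m_\pi<m_*$ the condensate jumps across the interval $[v_0/2,v_0)$, and the soliton is bound if and only if the medium is in the broken phase $v\ge v_0$.* Thus $T_d=T_\chi$ along the whole phase boundary. The first-order character of the chiral limit without the Dirac sea is known [18]. The new statement is that the soliton melts exactly there.

The situation changes if the first-order line has a critical end point. This happens, for example, for $g=3.3$ and $m_\sigma=600$ MeV [2]. At such a point the equilibrium is unique, with $v>0$ and $M_\sigma=0$. As $(T,\mu)$ approaches it, every equilibrium converges to the critical one. Hence $M_\sigma\to0$, while the right side of (27) tends to a positive limit.

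*For any Yukawa coupling, the soliton is therefore bound in a full neighborhood of a critical end point, in both phases.* Near the end point it survives heating through the first-order line, so that $T_d>T_\chi$. It need not be bound in vacuum for this to hold. In contrast to the solutions of Ref. [7], these states on the restored side lie below the three-quark threshold. Neither $T_d=T_\chi$ nor $T_d\le T_\chi$ is a general property of the chiral soliton model.

Finally, we determine how the soliton melts when $m_\pi>0$. Let a sequence of equilibria with bound solitons converge to an equilibrium without one. By (27) the limit has $M_\sigma>0$, and it also has $M_\pi>0$. By continuity of the Hessian, (28) then holds near the limit with fixed $\bar m$ and $d$. Inserting (29) and $\kappa^2\ge Mb$ into (8) gives

$$
1\le\text{const}\,\left(b^{1/2}+b^{1/4}\right),
$$

so $b$ is bounded away from zero. By (23) the radii stay bounded. The compactness argument of Sec. IV gives a limiting profile with $\epsilon<M$ and $E\le NM$. Since the limit is not bound, $E=NM$.

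*The soliton thus reaches the three-quark threshold with a finite radius and with its valence level strictly inside the gap.* Delocalization is abrupt even where the bulk transition is a smooth crossover.

## VI. Summary and discussion

We have derived exact bounds on the chiral soliton in a thermal quark medium. They rest on the concavity of the quark potential in the squared quark mass. After scaling by the condensate, the medium can only soften the chirally symmetric part of the potential, which leads to the mass inequality (25).

For the parameters of Ref. [5], the soliton is bound in the whole broken phase at every chemical potential. For light pions its melting line is exactly the chiral phase boundary. Near a critical end point it outlives the chiral transition. With massive pions it always melts at a finite radius.

The results have limits. At the physical pion mass we have proved unbinding only at sufficiently high temperature or density, and not immediately above the first-order line. The threshold $m_*$ in (33) is far below the physical mass and is not optimal. Likewise, $2.99$ in (32) is only a variational bound; the vacuum mass reported in Ref. [5] is about $2.80M$.

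We have used hedgehog fields, a local thermal potential and the energetic criterion for binding, as in the earlier work. Meson fluctuations and thermal dissociation rates are not included. The renormalized Dirac sea term $-\frac c2m^4\ln m$ would shift $\lambda$ by $2cg^4\ln(f/v)$ in the scaled potential, relative to the vacuum. This is a second mechanism that weakens binding, so our results do not contradict the calculation of Ref. [8], which uses a different potential. Extending the bounds to that case is a natural next step.

## References

[1] M. Gell-Mann and M. Lévy, Nuovo Cim. **16**, 705 (1960).

[2] O. Scavenius, A. Mócsy, I. N. Mishustin and D. H. Rischke, Phys. Rev. C **64**, 045202 (2001).

[3] M. C. Birse and M. K. Banerjee, Phys. Lett. B **136**, 284 (1984).

[4] C. V. Christov, E. Ruiz Arriola and K. Goeke, Nucl. Phys. A **556**, 641 (1993).

[5] H. Mao, T. Wei and J. Jin, Phys. Rev. C **88**, 035201 (2013), arXiv:1301.6227.

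[6] H. Zhang, R. Dong and S. Shu, Int. J. Mod. Phys. E **24**, 1550025 (2015).

[7] H. Zhang and S. Shu, Chin. Phys. C **39**, 094104 (2015).

[8] J. Jin and H. Mao, arXiv:1508.03920.

[9] P. Weng, B. Li, Y. Lyu, S. Shu and H. Zhang, Phys. Lett. B **867**, 139587 (2025).

[10] S. Wu, S. Pan, Z. Wang, K.-M. Shen and H. Zhang, arXiv:2612.24514.

[11] G. E. Brown and M. Rho, Phys. Rev. Lett. **66**, 2720 (1991).

[12] E. V. Shuryak, arXiv:hep-ph/0504048.

[13] L. Le Treust, arXiv:1207.1017.

[14] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Theorems 8.3 and 8.4.

[15] J. Dolbeault, D. Gontier, F. Pizzichillo and H. Van Den Bosch, arXiv:2210.03091.

[16] J. Dolbeault, M. J. Esteban and E. Séré, J. Funct. Anal. **174**, 208 (2000).

[17] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1972), Chap. 9.

[18] V. Skokov, B. Friman, E. Nakano, K. Redlich and B.-J. Schaefer, Phys. Rev. D **82**, 034029 (2010).
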